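\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\tfp}{\times_{\mathcal{A}}}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Quad}{Quad}

\title{Gluing Markov Bases by Induction on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Engstr\"om, Kahle, and Sullivant describes generators of toric
fiber products of toric ideals in any codimension, in terms of glued moves and
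the compatible projection property. We give a short proof by induction on the
degree. Two compatible steps in the factors either form a glued move as they
stand, or can be realized by monomials with a common variable. No move has to
be constructed.

We also give short proofs of (a) the codimension zero theorem for toric ideals,
and (b) the generation of binary graph models without $K_4$ minors in degrees
two and four.
\end{abstract}

\maketitle

\section{Introduction}

Let $I_\calb$ and $I_\calc$ be toric ideals graded by the same vector
configuration~$\cala$. Their \emph{toric fiber product} is again a toric ideal,
and one would like to assemble its generators from those of the factors.
Sullivant~\cite{Sul}, who introduced the product, did so for linearly
independent $\cala$, the case of \emph{codimension zero}. Engstr\"om, Kahle,
and Sullivant treated arbitrary codimension, extending work on cut
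ideals~\cite{Eng}. Their main theorem~\cite[Theorem~4.9]{EKS} takes generators
of an associated codimension zero product and adds binomials \emph{glued} from
the two factors. The result generates the product if and only if the binomials
chosen in the factors have the \emph{compatible projection property}.

The goal of this note is a simpler proof of that theorem, in both directions
and under its original hypotheses (Theorem~\ref{thm:main}). The work in the
original proof lies in~\cite[Lemma~4.8]{EKS}, which lifts every edge of a
projected graph to a glued move. The move is built by cutting four tableaux
into three blocks each, deriving inclusions among the blocks, extracting the
padding monomials, and reattaching the leftover rows. Rauh and
Sullivant~\cite{RS} later developed a general theory of lifting moves along
lattice maps. There the corresponding step is to show that gluing lifts from
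the two factors yields lifts to the product.

We show that edges need not be lifted. By induction on the degree, two
monomials in the same fiber are connected as soon as they share a variable. On
the other hand, the coprimality condition in the definition of a glued move
says exactly that its two terms cannot share a variable. So an edge is either
handled by the induction hypothesis or is a glued move by definition.

This observation is our contribution. The projection, the role of the
codimension zero product, and the easy converse direction are as in~\cite{EKS}.
Cancelling a common variable is a standard device in the study of minimal
generators of toric ideals; see for instance~\cite{CKT}.

Section~\ref{sec:tfp} fixes notation and records two elementary facts.
Section~\ref{sec:cpp} proves the theorem from these facts alone. Nothing after
Section~\ref{sec:cpp} is needed for it. In Section~\ref{sec:zero} the same
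argument gives Sullivant's theorem for toric ideals.

\subsection{Binary graph models}
A principal application in~\cite{EKS} is the following result of Kr\'al',
Norine, and Pangr\'ac~\cite{KNP}. We give a direct proof in
Section~\ref{sec:graphs}.

\begin{thm}\label{thm:knp}
The binary graph model of a graph without $K_4$ minors has a Markov basis
consisting of moves of degrees two and four.
\end{thm}

\section{Toric fiber products and tableaux}\label{sec:tfp}

Let $M$ be an integer matrix. Its \emph{fibers} are the sets
$M^{-1}[m]=\{u\geq 0 \text{ integral}: Mu=m\}$, and a \emph{move} is an integer
vector in $\ker M$. Given a set $\calm$ of moves, the graph $M^{-1}[m]_\calm$
joins two points of the fiber when their difference lies in $\pm\calm$. If all
these graphs are connected, $\calm$ is a \emph{Markov basis}. Equivalently, the
binomials $x^{f^+}-x^{f^-}$ with $f\in\calm$ generate the toric ideal of
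$M$~\cite{DS}. Here $f^+$ and $f^-$ are the positive and negative parts of~$f$.
We use two conventions that are implicit in~\cite{EKS}: sets of moves are
closed under change of sign, and the empty graph is connected.

Let $\cala=\{a^i\}$, $\calb=\{b^i_j\}$, and $\calc=\{c^i_k\}$ be integer vector
configurations, also viewed as matrices. Here $i\in\{1,\dots,r\}$, while $j$
and $k$ range over finite non-empty sets depending on~$i$. As in~\cite{EKS},
assume that there are linear maps $\pi_1,\pi_2$ and a rational vector $\omega$
with
\[
\pi_1(b^i_j)=\pi_2(c^i_k)=a^i \qquad\text{and}\qquad \omega^Ta^i=1
\]
for all $i,j,k$. The toric fiber product of $I_\calb$ and $I_\calc$ is the
toric ideal of the configuration
\[
\calb\tfp\calc=\{(b^i_j,c^i_k)\}_{i,j,k}.
\]

We regard $u\in\nn^\calb$ as a multiset of pairs $(i,j)$, and $v\in\nn^\calc$
as a multiset of pairs $(i,k)$. A \emph{tableau} is a vector
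$w\in\nn^{\calb\tfp\calc}$, regarded as a multiset of \emph{rows} $(i,j,k)$.
Deleting $k$ from every row gives some $u\in\nn^\calb$, and deleting $j$ gives
some $v\in\nn^\calc$. We call $(u,v)$ the \emph{margins} of~$w$. The tableau
lies in the fiber of $(b,c)=(\calb u,\calc v)$. Its \emph{degree} is its number
of rows. This equals $\omega^T\pi_1(b)$, so it is constant on each fiber.

Keeping only the index $i$ defines linear maps $\gamma_1$, $\gamma_2$, and
$\gamma$ from $\nn^\calb$, $\nn^\calc$, and the set of tableaux to~$\nn^r$. The
vector $\gamma(w)=\gamma_1(u)=\gamma_2(v)$ is the \emph{first column} of~$w$.
The \emph{associated codimension zero product} is the configuration
$\{(b^i_j,e_i,c^i_k,e_i)\}$, where $e_i\in\nn^r$ is a unit vector. Its fibers
are obtained by fixing both $(b,c)$ and the first column.

\begin{lemma}\label{lem:match}
If $\gamma_1(u)=\gamma_2(v)$, then some tableau has margins $(u,v)$. It can be
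chosen to contain any given tableau whose margins are at most $(u,v)$.
\end{lemma}

\begin{proof}
Subtract the margins of the given tableau from $(u,v)$. For each $i$, equally
many pairs $(i,j)$ and $(i,k)$ remain. Match them arbitrarily.
\end{proof}

\begin{lemma}\label{lem:cancel}
Suppose that a set of moves connects every fiber of $\calb\tfp\calc$ of degree
$n-1$. Then it connects any two tableaux of degree $n$ that lie in the same
fiber and share a row.
\end{lemma}

\begin{proof}
Delete the row, connect what remains, and add the row to each tableau on the
path.
\end{proof}

\section{Generators of toric fiber products}

\subsection{The compatible projection property}\label{sec:cpp}
Let $\calf$ and $\calg$ be arbitrary sets of moves for $\calb$ and~$\calc$.

\begin{defn}\label{def:glue}
A \emph{padding} of $(f,g)\in\calf\times\calg$ is a pair
$(p,q)\in\nn^\calb\times\nn^\calc$ such that
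\begin{itemize}
\item[(a)] $\gamma_1(f^++p)=\gamma_2(g^++q)$ and
$\gamma_1(f^-+p)=\gamma_2(g^-+q)$, and
\item[(b)] $\gamma_1(p)$ and $\gamma_2(q)$ have disjoint supports.
\end{itemize}
For every padding choose tableaux $w^+$ and $w^-$ with margins $(f^++p,g^++q)$
and $(f^-+p,g^-+q)$. The moves $\pm(w^+-w^-)$ form the set
$\Glue(\calf,\calg)$.
\end{defn}

The choices are arbitrary, and one may make several for the same padding. Since
(a) and (b) determine $\gamma_1(p)$ and $\gamma_2(q)$, the set
$\Glue(\calf,\calg)$ is finite if $\calf$ and $\calg$ are.

This is~\cite[Definition~4.4]{EKS} written with exponent vectors. There one
writes $\gamma_1(f^\pm)=\alpha+\eta^\pm$ and $\gamma_2(g^\pm)=\beta+\eta^\pm$
in $\nn^r$, with $\alpha$ and $\beta$ of disjoint support, and takes all $p,q$
with $\gamma_1(p)=\beta$ and $\gamma_2(q)=\alpha$. These pairs satisfy (a)
and~(b). Conversely, a padding has this form with
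$\eta^\pm=\gamma_1(f^\pm)-\gamma_2(q)=\gamma_2(g^\pm)-\gamma_1(p)$, which is
non-negative by~(b).

\begin{defn}\label{def:cpp}
Let $P(b,c)$ be the intersection of the projected graphs
$\gamma_1(\calb^{-1}[b]_\calf)$ and $\gamma_2(\calc^{-1}[c]_\calg)$. Thus its
vertex set is $\gamma_1(\calb^{-1}[b])\cap\gamma_2(\calc^{-1}[c])$, and two
vertices $d,d'$ are adjacent if there are $u,u'\in\calb^{-1}[b]$ and
$v,v'\in\calc^{-1}[c]$ with
\begin{equation}\label{eq:edge}
\begin{gathered}
\gamma_1(u)=\gamma_2(v)=d,\qquad \gamma_1(u')=\gamma_2(v')=d',\\
u-u'\in\calf,\qquad v-v'\in\calg.
\end{gathered}
\end{equation}
The sets $\calf$ and $\calg$ have the \emph{compatible projection property} if
$P(b,c)$ is connected for all $b\in\nn\calb$ and $c\in\nn\calc$ with
$\pi_1(b)=\pi_2(c)$.
\end{defn}

By Lemma~\ref{lem:match}, the vertices of $P(b,c)$ are exactly the first
columns of the tableaux in the fiber of $(b,c)$.

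\begin{thm}[{\cite[Theorem~4.9]{EKS}}]\label{thm:main}
Suppose that $\calh$ is a Markov basis of the associated codimension zero
product. The set $\calh\cup\Glue(\calf,\calg)$ is a Markov basis of
$\calb\tfp\calc$ if and only if $\calf$ and $\calg$ have the compatible
projection property.
\end{thm}

\begin{proof}
Assume the compatible projection property. We show by induction on the degree
that the fiber of $(b,c)$ is connected, degree zero being trivial. The moves in
$\calh$ connect all tableaux of the fiber that have a given first column. Since
$P(b,c)$ is connected, it suffices to show for each of its edges $dd'$ that some
tableau of the fiber with first column $d$ is connected to one with first
column~$d'$.

Take $u,u',v,v'$ as in~\eqref{eq:edge}. Put $f=u-u'$ and $g=v-v'$, and let
$p=\min(u,u')$ and $q=\min(v,v')$ coordinatewise. Then
\[
(u,v)=(f^++p,\;g^++q),\qquad (u',v')=(f^-+p,\;g^-+q),
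\]
so (a) holds. If (b) holds as well, then $(p,q)$ is a padding. Its tableaux
$w^+$ and $w^-$ have margins $(u,v)$ and $(u',v')$ and differ by a glued move.
If (b) fails, then $p$ contains a pair $(i,j)$ and $q$ contains a pair $(i,k)$
with the same~$i$. Lemma~\ref{lem:match} gives tableaux with margins $(u,v)$
and $(u',v')$ that both contain the row $(i,j,k)$. They are connected by
Lemma~\ref{lem:cancel} and the induction hypothesis.

For the converse, a move in $\calh$ fixes the first column, and a glued move
changes the margins by an element of $\calf\times\calg$. Hence $\gamma$ sends
adjacent tableaux of the fiber to equal or adjacent vertices of $P(b,c)$. It
reaches every vertex, so $P(b,c)$ is connected whenever the fiber is.
\end{proof}

\subsection{Codimension zero}\label{sec:zero}
The same dichotomy provides the Markov basis~$\calh$. Suppose that $\cala$ is
linearly independent, so that $\gamma_1(f^+)=\gamma_1(f^-)$ for every
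$f\in\calf$. For each such $f$ and each $v\in\nn^\calc$ with
$\gamma_2(v)=\gamma_1(f^+)$, choose tableaux with margins $(f^+,v)$ and
$(f^-,v)$. Their differences form the set $\Lift(\calf)$. The usual lifts, which
append one column to both terms of $f$, are such a choice. Define
$\Lift(\calg)$ symmetrically. Let $\Quad$ consist of the moves
\[
\begin{bmatrix} i&j&k\\ i&j'&k'\end{bmatrix}-
\begin{bmatrix} i&j&k'\\ i&j'&k\end{bmatrix}.
\]

\begin{thm}[\cite{Sul}]\label{thm:zero}
If $\cala$ is linearly independent and $\calf,\calg$ are Markov bases of
$\calb,\calc$, then $\Lift(\calf)\cup\Lift(\calg)\cup\Quad$ is a Markov basis of
$\calb\tfp\calc$.
\end{thm}

\begin{proof}
We use induction on the degree, and consider a non-empty fiber $(b,c)$ of
positive degree. Let $w,w'$ have equal margins and let $(i,j,k)$ be a row
of~$w$. If $w'$ lacks this row, it has two distinct rows $(i,j,k')$ and
$(i,j',k)$, and a move in $\Quad$ creates it. By Lemma~\ref{lem:cancel},
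tableaux with equal margins are therefore connected.

By linear independence, $\gamma_1$ and $\gamma_2$ take one common value on
$\calb^{-1}[b]$ and $\calc^{-1}[c]$. So every pair in
$\calb^{-1}[b]\times\calc^{-1}[c]$ occurs as margins. As $\calf$ and $\calg$ are
Markov bases, it suffices by symmetry to connect some tableaux with margins
$(u,v)$ and $(u',v)$ whenever $f=u-u'\in\calf$. If $u$ and $u'$ share a pair
$(i,j)$, then $v$ contains some $(i,k)$, and Lemmas~\ref{lem:match}
and~\ref{lem:cancel} apply. Otherwise $(u,u')=(f^+,f^-)$, and we use a lift
of~$f$.
\end{proof}

\section{Application: binary graph models}\label{sec:graphs}

Let $G$ be a simple graph on~$V$. A \emph{table} is a finite multiset of rows
in $\{0,1\}^V$. Write $T\equiv_G T'$ if the two tables have the same
restriction, as multisets, to every vertex and every edge of~$G$. The
equivalence classes are the fibers of the \emph{binary graph model}. A move of
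degree $n$ replaces $n$ rows.

Suppose that tables on $V_1$ and $V_2$ have the same restriction to
$V_1\cap V_2$. Taking the entries on $V_1\cap V_2$ as first column,
Lemma~\ref{lem:match} \emph{joins} them to a table on $V_1\cup V_2$. We may
prescribe which matching rows are joined.

For vertices $s\ne t$, let $\delta_T(s,t)$ count the rows of $T$ with different
entries at $s$ and~$t$. Fix the restrictions of $T$ to $s$ and to~$t$. Then
$\delta_T(s,t)$ has fixed parity and determines the restriction to $\{s,t\}$.
Raising it by two lowers by one both the number of rows reading $00$ and the
number reading $11$ on $(s,t)$.

Two rows form an \emph{$st$-pair} if they read $00$ and $11$ on $(s,t)$, and
every $s$--$t$ path of $G$ contains a vertex where they agree. Consider the
subgraph induced on the vertices where they differ, and exchange their entries
on the component of~$s$. This is a quadratic move for $G$, and it raises
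$\delta_T(s,t)$ by two. The idea that only quadratic moves need to change the
restriction to $\{s,t\}$ is due to~\cite{KNP}, and is also used in~\cite{EKS}.

\begin{lemma}\label{lem:pair}
Suppose that $G+st$ has no $K_4$ minor, that $T\equiv_G T'$, and that
$\delta_T(s,t)<\delta_{T'}(s,t)$. Then some table $T''\equiv_{G+st}T$ contains
an $st$-pair.
\end{lemma}

\begin{proof}
We use induction on $|V|$. The inequality shows that $st$ is not an edge of $G$,
and that $T$ has rows $\rho$ and $\sigma$ reading $00$ and $11$ on $(s,t)$. If
there is no $s$--$t$ path, they form an $st$-pair. Otherwise one of the two
cases below occurs. Indeed, if neither did, Menger's theorem would give two
internally disjoint $s$--$t$ paths, and their interiors would be linked in
$G-\{s,t\}$. This yields a $K_4$ minor of $G+st$.

\emph{Case 1: $G-\{s,t\}$ is disconnected.} Write $G=G_1\cup G_2$, where the
$G_l$ are proper induced subgraphs meeting in $\{s,t\}$. Induction gives a table
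with an $st$-pair on each~$G_l$. Join these tables so that the two pairs are
joined to each other. This gives $T''$, since every $s$--$t$ path lies in $G_1$
or in~$G_2$.

\emph{Case 2: a vertex $m\ne s,t$ lies on every $s$--$t$ path.} Write
$G=G_1\cup G_2$ on vertex sets $V_1\ni s$ and $V_2\ni t$ with
$V_1\cap V_2=\{m\}$. Contracting the part of an $s$--$t$ path on either side of
$m$ shows that $G_1+sm$ and $G_2+mt$ are minors of $G+st$.

If $\rho$ and $\sigma$ can be chosen to agree at $m$, they form an $st$-pair.
If not, we may exchange the two states of $m$ to arrange that every row of $T$
with equal entries at $s$ and $t$ reads $000$ or $111$ on $(s,m,t)$. Then
\[
\delta_T(s,m)+\delta_T(m,t)=\delta_T(s,t)<\delta_{T'}(s,t)
\le\delta_{T'}(s,m)+\delta_{T'}(m,t).
\]
By symmetry assume $\delta_T(s,m)<\delta_{T'}(s,m)$. Induction gives a table
$T_1\equiv_{G_1+sm}T|_{V_1}$ with an $sm$-pair. Join $T_1$ to
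$T|_{V_2\cup\{s\}}$ along $\{s,m\}$, attaching this pair to the restrictions of
$\rho$ and~$\sigma$. This gives $T''$, since every $s$--$t$ path begins with an
$s$--$m$ path in~$G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knp}]
Fix $V$ and use downward induction on the number of edges. Suppose first that
$G$ is edge-maximal without a $K_4$ minor. If $|V|\le2$, then $G$ is complete
and its fibers are points. Otherwise $G$ is built recursively from triangles by
pasting along edges~\cite[Proposition~7.3.1]{Die}. For a triangle, every move is
an integer multiple of the quartic move with entries $(-1)^{x_1+x_2+x_3}$, so
this move is a Markov basis. Pasting along an edge is a codimension zero product
whose first column records the entries on that edge. Lifting preserves degrees,
so Theorem~\ref{thm:zero} settles this case.

Now suppose that $G+st$ has no $K_4$ minor for some non-edge~$st$. By induction,
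moves of degrees two and four connect the fibers of $G+st$, and these are also
moves for~$G$. Let $T\equiv_G T'$, with $\delta_T(s,t)\le\delta_{T'}(s,t)$. While
the inequality is strict, pass to the table $T''$ of Lemma~\ref{lem:pair} and
apply the quadratic move of its $st$-pair. This narrows the gap, which is even,
by two. When the gap is zero, the two tables lie in the same fiber of $G+st$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CKT}
Charalambous, Hara; Katsabekis, Anargyros; Thoma, Apostolos.
Minimal systems of binomial generators and the indispensable complex of a toric
ideal. \emph{Proc. Amer. Math. Soc.} {\bf 135} (2007), 3443--3451.

\bibitem{DS}
Diaconis, Persi; Sturmfels, Bernd.
Algebraic algorithms for sampling from conditional distributions.
\emph{Ann. Statist.} {\bf 26} (1998), 363--397.

\bibitem{Die}
Diestel, Reinhard.
\emph{Graph theory.} Third edition. Graduate Texts in Mathematics, 173.
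Springer, 2005.

\bibitem{Eng}
Engstr\"om, Alexander.
Cut ideals of $K_4$-minor free graphs are generated by quadrics.
\emph{Michigan Math. J.} {\bf 60} (2011), no.~3.

\bibitem{EKS}
Engstr\"om, Alexander; Kahle, Thomas; Sullivant, Seth.
Multigraded commutative algebra of graph decompositions.
\emph{J. Algebraic Combin.} {\bf 39} (2014), 335--372. {\tt arXiv:1102.2601}.

\bibitem{KNP}
Kr\'al', Daniel; Norine, Serguei; Pangr\'ac, Ond\v{r}ej.
Markov bases of binary graph models of $K_4$-minor free graphs.
\emph{J. Combin. Theory Ser. A} {\bf 117} (2010), 759--765.

\bibitem{RS}
Rauh, Johannes; Sullivant, Seth.
Lifting Markov bases and higher codimension toric fiber products.
\emph{J. Symbolic Comput.} {\bf 74} (2016), 276--307. {\tt arXiv:1404.6392}.

\bibitem{Sul}
Sullivant, Seth.
Toric fiber products.
\emph{J. Algebra} {\bf 316} (2007), 560--577.

\end{thebibliography}
\end{document}
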